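\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\partial}
\newcommand{\tp}[1]{\,{}^{\mathrm{t}}#1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sch}{\mathsf{s}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Rational reductions of the Toda hierarchy
in topological string theory beyond the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki proved that open string amplitudes of the generalized conifolds
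solve a generalized Ablowitz-Ladik hierarchy. This paper extends his
theorem to all smooth semi-projective toric Calabi-Yau threefolds,
including those with compact divisors, and proves a converse.
Any two legs of the web diagram, with arbitrary partitions on the other
legs, define a tau function of the 2D Toda hierarchy once the fermion
fluxes through the loops are summed over. We show that this solution lies
in the rational reduction of type $(a,b)$ if and only if the two framing
vectors satisfy $a\nu_1=-b\nu_2\in\ZZ^2$. The numerator and the denominator
of the Lax operators are then explicit products of first order difference
operators at all times. Their minimal orders are determined by
the toric polygon and by hook lengths of the partitions.
In particular, local $\PP^1\times\PP^1$ yields a solution of the ordinary
Ablowitz-Ladik hierarchy, and local $\PP^2$ one of the Toda chain.
\end{abstract}

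\section{Introduction}

The Ablowitz-Ladik hierarchy entered topological string theory through
Brini's study of the resolved conifold \cite{Brini10}. It is the reduction
of the 2D Toda hierarchy \cite{UT84} in which the Lax operators
$L,\bar L^{-1}$ are quotients of first order difference operators
\cite{BCR11}. Takasaki found such quotients in a modified melting crystal
model \cite{Takasaki13}. He then proved that the open string amplitudes
of the $N$-th generalized conifold lead to quotients of operators
of order $N$ \cite{Takasaki14}. That theorem concerns one family of
web diagrams on a strip, one pair of legs and one framing, and
the other legs carry the empty partition. Its proof depends on
an explicit Gauss decomposition of an infinite matrix.
Web diagrams off the strip were left there as an open problem.

Subsequent work has gone in two directions. On the side of reductions,
Brini, Carlet, Romano and Rossi \cite{BCRR} developed the theory of
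rational reductions of the Toda hierarchy. Takasaki obtained further
reductions from the two-leg vertex with rational framing \cite{Takasaki19}
and from specialized hypergeometric tau functions \cite{Takasaki20}.
On the side of geometry, Takasaki and Nakatsu calculated amplitudes of
the closed topological vertex \cite{TN15}. For a general web diagram,
Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa \cite{ADKMV} had predicted
that the amplitudes form a tau function of the multi-component
KP hierarchy after summation over fermion fluxes through the loops.
This prediction is confirmed by the gluing principle of Deng and Zhou
\cite{DZ12} and the fermionic formula for the vertex proved by
Wang, Yang and Zhou \cite{WYZ24}. The latter authors also worked out
the flux sum explicitly for one-loop diagrams \cite{WYZ25}.
These results concern the unreduced hierarchy. As far as we know,
the corresponding reductions have not been identified.

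We determine them for an arbitrary web diagram. Let $v_1,\ldots,v_d\in\ZZ^2$
be the directions of the legs. We attach the two sets of Toda times
to the legs $1$ and $2$, and fix arbitrary partitions $\beta_3,\ldots,\beta_d$
on the others. Let $a>0$ and $b\ne0$ be integers. We say that
the Lax operators are \emph{rational of type $(a,b)$} if
\begin{equation}
  L^aC=B=D\bar L^bC
\label{rational}
\end{equation}
for a non-zero constant $D$ and difference operators
\begin{equation}
\begin{aligned}
  B&=\Lambda^a+B_1(s)\Lambda^{a-1}+\cdots+B_{r'}(s)\Lambda^{a-r'},\\
  C&=1+C_1(s)\Lambda^{-1}+\cdots+C_r(s)\Lambda^{-r},
\end{aligned}
\label{BC-form}
\end{equation}
where $\Lambda=e^{\rd_s}$. This is the condition $L^a=BC^{-1}$,
$\bar L^{-b}=DCB^{-1}$ of \cite{BCRR} with a constant inserted and
the denominators cleared. The generalized Ablowitz-Ladik hierarchy of
\cite{Takasaki14} is the case $a=b=1$, $r=r'=N$.
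We prove that (\ref{rational}) holds \emph{if and only if}
the framing vectors $\nu_1,\nu_2$ of the two legs satisfy
\begin{equation}
  a\nu_1=-b\nu_2\in\ZZ^2.
\label{condition}
\end{equation}
Every pair of legs of every diagram admits infinitely many such framings.
The smallest possible orders are then
\begin{equation}
  r=\sum_{k=3}^d\left(\max(n_k,0)+H_{|n_k|}(\beta_k)\right),\qquad
  r'=r+a-b,
\label{orders}
\end{equation}
where $n_k=\det(v_k,a\nu_1)$, and $H_n(\beta)$ is the number of hooks
of length $n$ in $\beta$ (so that $H_0=0$). We also express $B$ and $C$,
at all times, as products of first order operators.

The method differs from that of \cite{Takasaki14}, since no closed formula
for the amplitudes is at hand. Its starting point is a symmetry of
the flux sum. We shift the fermion charge on every edge by the value of
one linear form on the direction of that edge. The amplitudes change by
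a simple factor, which under (\ref{condition}) does not involve
the partitions on the legs $1,2$. On the other legs the shift adds and
removes finitely many fermions, and each of these steps is a Darboux
transformation. The solution therefore returns to itself after a finite
chain of Darboux transformations, and this chain produces $B$ and $C$.

Several ingredients have antecedents. The bilinear identity of Section 3
is a form of the known integrability \cite{ADKMV,DZ12,WYZ24}.
We prove it anew only because we need all charge sectors with their signs.
The symmetry of Section 4 is a discrete relative of the Ward identities
of \cite{ADKMV}, the shift symmetries of Nakatsu and Takasaki \cite{NT07}
and the intertwining property of the vertex found by Awata, Feigin and
Shiraishi \cite{AFS}. The link between rational reductions and
Darboux transformations is familiar for the KP hierarchy
(see \cite{HvdL}), and $B,C$ are written in terms of two sets of
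dressing operators in \cite{BCRR}.

Section 2 defines the amplitudes. Sections 3 and 4 establish their
bilinear identity and their symmetry. Section 5 introduces the tau
functions and the Darboux transformations. Section 6 derives
(\ref{rational}) from (\ref{condition}) and shows that the orders
(\ref{orders}) are minimal. Section 7 proves the converse.
The results are collected as Theorem \ref{main} in Section 8,
where examples are also given. Appendix A treats a single vertex,
and Appendix B recovers the case of the generalized conifolds.

\section{Open string amplitudes with fermion fluxes}

Let $X$ be the toric Calabi-Yau threefold defined by a regular unimodular
triangulation of a convex lattice polygon. Its web diagram is a connected
trivalent plane graph. We number its legs $1,\ldots,d$ in any order
(see Fig.~\ref{webs}). For a half-edge $h$, let $x(h)$ be its vertex,
$v_h\in\ZZ^2$ its primitive outgoing direction, and $h^+$ the next half-edge
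at $x(h)$ in the anticlockwise order. Legs count as half-edges. We have
\[
  v_h+v_{h^+}+v_{h^{++}}=0,\qquad \det(v_h,v_{h^+})=1.
\]
We orient each internal edge and write it as a pair $e=(h,h')$.
Since $v_{h'}=-v_h$, there is an integer $f_e$ with
\begin{equation}
  v_{h^+}+v_{h'^+}=f_ev_h.
\label{f-def}
\end{equation}
Each leg $k$ carries a real number $\phi_k$, its framing.
The \emph{framing vector} is
\[
  \nu_k=v_{k^+}-\phi_kv_k,\qquad \det(v_k,\nu_k)=1.
\]

\begin{figure}
\begin{center}
\unitlength=1pt
\begin{picture}(280,125)
\put(40,40){\line(1,0){40}}
\put(40,40){\line(0,1){40}}
\put(80,40){\line(-1,1){40}}
\put(40,40){\line(-1,-1){25}}
\put(80,40){\line(2,-1){40}}
\put(40,80){\line(-1,2){18}}
\put(5,8){$1$}\put(124,14){$2$}\put(12,114){$3$}
\put(200,40){\line(1,0){40}}
\put(200,40){\line(0,1){40}}
\put(240,80){\line(-1,0){40}}
\put(240,80){\line(0,-1){40}}
\put(200,40){\line(-1,-1){25}}
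\put(240,40){\line(1,-1){25}}
\put(240,80){\line(1,1){25}}
\put(200,80){\line(-1,1){25}}
\put(165,8){$1$}\put(268,8){$2$}\put(268,105){$3$}\put(165,105){$4$}
\end{picture}
\end{center}
\caption{Web diagrams of local $\PP^2$ and local $\PP^1\times\PP^1$}
\label{webs}
\end{figure}

The K\"ahler parameters $Q_e$ obey the usual constraints, which say that
the loops of the diagram close up. We use them in the following form.
For each linear form $w:\ZZ^2\to\ZZ$ there are Laurent monomials $\gamma_x$
in the $Q_e$'s, one for each vertex, such that
\begin{equation}
  Q_e^{w(v_h)}=\gamma_{x(h')}/\gamma_{x(h)}\quad\text{for all } e=(h,h').
\label{closure}
\end{equation}
To treat the amplitudes as formal series, we set $Q_e^{1/2}=c_eT^{l_e}$,
where $T$ is a formal variable, $c_e\in\CC^\times$ and $l_e\in\ZZ_{>0}$.
Any choice compatible with (\ref{closure}) is allowed, and regularity of
the triangulation ensures that such $l_e$'s exist. We also attach
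an indeterminate $\zeta_e$ to each internal edge. The ground field is
$\KK=\CC(\{\zeta_e\})((T))$, and $q$ is a real number with $0<q<1$.

A Maya diagram is a subset $S=\{\lambda_i-i+s+1/2\}_{i\ge1}$ of $\ZZ+1/2$,
where $\lambda$ is a partition and $s\in\ZZ$ is the charge.
We write $S=(\lambda,s)$. Then $S+n=(\lambda,s+n)$, and
$S^*=\{-p: p\notin S\}$ equals $(\tp{\lambda},-s)$.
With $\kappa(\lambda)=\sum_i\lambda_i(\lambda_i-2i+1)$, put
\[
  E(S)=|\lambda|+\frac{s^2}{2},\quad
  E_n(S)=E(S)+\frac{ns}{2},\quad
  K(S)=\kappa(\lambda)+2s|\lambda|+\frac{s^3}{3}.
\]
Note that $E_1(S)$ is an integer. Adding a point $p$ to $S$ increases
$s$, $E$ and $K$ by $1$, $p$ and $p^2+1/12$, respectively. Moreover,
\begin{equation}
\begin{aligned}
  E(S+n)&=E(S)+ns+n^2/2,\\
  K(S+n)&=K(S)+2nE_n(S)+n^3/3.
\end{aligned}
\label{EK-shift}
\end{equation}
The hooks of $\lambda$ correspond to the pairs $p>p'$ with $p\in S$ and
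$p'\notin S$, the hook length being $p-p'$. We denote Schur functions by
$\sch_\lambda$, and write $q^{-\beta-\rho}=(q^{-\beta_i+i-1/2})_{i\ge1}$.
The hook formula \cite{Macdonald} reads
\begin{equation}
  \sch_\lambda(q^{-\rho})
  =\frac{q^{-\kappa(\lambda)/4}}{\prod_{\text{hooks}}[p-p']_q},\qquad
  [n]_q=q^{-n/2}-q^{n/2}.
\label{hook}
\end{equation}

The Fock space has the basis $|S\rangle$. Let $N_p(S)$ be the number of
points of $S$ larger than $p$. The fermions act by
\[
  \psi_p|S\rangle=(-1)^{N_p(S)}|S\cup p\rangle\ \ (p\notin S),\qquad
  \psi^*_p|S\rangle=(-1)^{N_p(S)}|S\setminus p\rangle\ \ (p\in S),
\]
and by zero in the remaining cases. Let $\sch_\lambda[\bst]$ be the Schur
function with power sums $kt_k$, and put
\[
  |s,\bst\rangle=\sum_\lambda\sch_\lambda[\bst]\,|(\lambda,s)\rangle,\quad
  \xi(\bst,z)=\sum_{k\ge1}t_kz^k,\quad [z]=(z^k/k)_{k\ge1}.
\]
For $\psi(z)=\sum_p\psi_pz^{p-1/2}$ and $\psi^*(z)=\sum_p\psi^*_pz^{-p-1/2}$,
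the boson-fermion correspondence \cite{MJD} states that
\begin{equation}
\begin{aligned}
  \psi(z)|s,\bst\rangle&=z^se^{-\xi(\bst,1/z)}|s+1,\bst+[z]\rangle,\\
  \psi^*(z)|s,\bst\rangle&=z^{-s}e^{\xi(\bst,1/z)}|s-1,\bst-[z]\rangle.
\end{aligned}
\label{bosonization}
\end{equation}

We place one Fock space on each half-edge. All tensor products are graded
by the parity of the charge. Thus exchanging factors of charges $s,s'$
gives the sign $(-1)^{ss'}$, and an odd operator acquires $(-1)^s$
when it passes a factor of charge $s$.

The topological vertex \cite{AKMV}, in the convention of
\cite{Takasaki14}, is the positive number
\[
  \calC_{\lambda\beta\mu}
  =\sch_\beta(q^{-\rho})q^{-\kappa(\mu)/2}
   \sum_\eta\sch_{\lambda/\eta}(q^{-\tp{\beta}-\rho})
   \sch_{\tp{\mu}/\eta}(q^{-\beta-\rho}).
\]
At each vertex $x$ we fix an anticlockwise numbering of the half-edges by
$i=1,2,3$ modulo $3$. For $S_i=(\lambda^{(i)},s_i)$ with $s_1+s_2+s_3=0$, define
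\begin{equation}
  \langle V_x|S_1,S_2,S_3\rangle
  =(-1)^{s_1s_2}q^{\sum_is_{i+1}(|\lambda^{(i)}|+s_i^2/6)}\,
   \calC_{\lambda^{(1)}\lambda^{(2)}\lambda^{(3)}}.
\label{vertex}
\end{equation}
The functional $\langle V_x|$ vanishes on states of non-zero total charge.
To an internal edge $e=(h,h')$ we assign the state
\begin{equation}
\begin{gathered}
  |I_e\rangle=\sum_S\omega_e(S)\,|S\rangle_h\otimes|S^*\rangle_{h'},\\
  \omega_e(S)=\zeta_e^s\,(-1)^{(f_e+1)E_1(S)}q^{-f_eK(S)/2}Q_e^{E(S)}.
\end{gathered}
\label{edge}
\end{equation}
The \emph{total amplitude} is the contraction
\begin{equation}
  \langle Z|S_1,\ldots,S_d\rangle
  =\prod_{k=1}^dq^{-\phi_kK(S_k)/2}\cdot
   \Bigl(\bigotimes_x\langle V_x|\Bigr)
   \Bigl(|S_1,\ldots,S_d\rangle\otimes\bigotimes_e|I_e\rangle\Bigr).
\label{Z-def}
\end{equation}
It is a power series in $T$, because $E(S)\ge0$ and only finitely many $S$
have $E(S)$ below a given bound.

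\begin{remark}
The terms of (\ref{Z-def}) in which all charges vanish reproduce
the gluing rule of \cite{AKMV}. Thus, for neutral $S_k$'s, the constant term
in the $\zeta_e$'s is the ordinary open string amplitude, not divided by
the closed one. The coefficient of any other monomial in the $\zeta_e$'s
that occurs is, up to a monomial factor, the same amplitude with $Q_e$
replaced by $q^{s_{h^+}+s_{h'^+}-f_es_h}Q_e$. This is the flux sum of
\cite{ADKMV,WYZ25}. If the diagram is a tree, the external charges determine
the internal ones, and no summation over fluxes takes place.
\end{remark}

\begin{lemma}
\label{nonzero}
If the charges of $S_1,\ldots,S_d$ sum to zero, then
$\langle Z|S_1,\ldots,S_d\rangle\ne0$.
\end{lemma}

\begin{proof}
The diagram is connected, so the external charges extend to an assignment
of internal charges that is conserved at every vertex. Different assignments
carry different monomials in the $\zeta_e$'s and cannot cancel.
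For a fixed assignment, the lowest power of $T$ comes from the single term
in which all internal partitions are empty. This term is non-zero
because $\calC_{\lambda\beta\mu}>0$.
\end{proof}

\section{Bilinear identity}

Let $\langle F|$ be a functional on a tensor product of Fock spaces that is
supported on total charge zero. We say that it satisfies
the \emph{bilinear identity} if
\begin{equation}
  \sum_h\sum_p\langle F|\psi_{h,p}|\Psi\rangle
  \langle F|\psi^*_{h,p}|\Psi'\rangle=0
\label{bilinear}
\end{equation}
for all basis vectors $|\Psi\rangle,|\Psi'\rangle$, where $h$ runs over
the tensor factors. The sum is finite. The identity is inherited by
tensor products of such functionals. It is also preserved when $\langle F|$
is multiplied by a power of $q^{K(S_h)}$, since the weight of $p$ gained
in one factor of (\ref{bilinear}) is lost in the other.

\begin{lemma}
\label{vertex-lemma}
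$\langle V_x|$ satisfies the bilinear identity.
\end{lemma}

This is a version of the theorem of Wang, Yang and Zhou \cite{WYZ24}.
Appendix A proves it for the explicit expression (\ref{vertex}).

\begin{proposition}
\label{Z-bilinear}
$\langle Z|$ satisfies the bilinear identity.
\end{proposition}

\begin{proof}
Let $e=(h,h')$ and $p\notin S$. The ratio
$\chi_p=(-1)^{p+1/2}\omega_e(S\cup p)/\omega_e(S)$ does not depend on $S$.
Since $N_{-p}(S^*)$ counts the holes of $S$ below $p$, we have
$N_p(S)-N_{-p}(S^*)=s-p+1/2$. Comparing the coefficients of
$|S\cup p\rangle\otimes|S^*\rangle$, and then those of
$|S\rangle\otimes|(S\cup p)^*\rangle$, we find that
\begin{equation}
  \psi_{h',-p}|I_e\rangle=\chi_p\psi_{h,p}|I_e\rangle,\qquad
  \psi^*_{h',-p}|I_e\rangle=-\chi_p^{-1}\psi^*_{h,p}|I_e\rangle.
\label{edge-fermion}
\end{equation}
Now apply (\ref{bilinear}) for $\bigotimes_x\langle V_x|$ to the vectors
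$|\Psi\rangle\otimes\bigotimes_e|I_e\rangle$ and
$|\Psi'\rangle\otimes\bigotimes_e|I_e\rangle$. Each power of $T$ receives
finitely many terms. By (\ref{edge-fermion}), the terms $(h,p)$ and $(h',-p)$
cancel on every internal edge. Only the sum over the legs remains,
and the framing factors do not affect its vanishing.
\end{proof}

\section{Symmetry under shift of charges}

Fix a linear form $w:\ZZ^2\to\ZZ$ and put $n_h=w(v_h)$. These integers
sum to zero at each vertex and on each internal edge, hence also over
the legs. They can therefore be added to the charges.

\begin{proposition}
\label{symmetry}
There is a constant $c\in\KK^\times$ such that, for all Maya diagrams $S_k$
with charges $s_k$,
\begin{equation}
  \langle Z|S_1+n_1,\ldots,S_d+n_d\rangle
  =c\prod_{k=1}^d\delta_k^{s_k}q^{w(\nu_k)E_{n_k}(S_k)}\cdot
   \langle Z|S_1,\ldots,S_d\rangle,
\label{Z-shift}
\end{equation}
where $\delta_k=(-1)^{n_1+\cdots+n_k+n_{k^+}}\gamma_{x(k)}$.
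\end{proposition}

\begin{proof}
We write $\doteq$ for equality up to a non-zero factor that does not depend
on the Maya diagrams. On the half-edge $h$, define an odd operator $R_h$
and an even operator $Y_h$ by
\[
  R_h|S\rangle=|S+1\rangle,\qquad
  Y_h|S\rangle=(-1)^{n_{h^+}s}q^{n_{h^+}E_{n_h}(S)}\gamma_{x(h)}^s|S\rangle.
\]
Let $R_x$, $R_e$ and $R_{\rm leg}$ be the products of $R_h^{n_h}$ over
the half-edges of a vertex, over those of an internal edge, and over
the legs. These products are even, and the order of the factors affects
only an overall sign. Let $Y_x,Y_e,Y_{\rm leg}$ be the corresponding products
of $Y_h$. We claim that
\begin{equation}
  \langle V_x|R_x\doteq\langle V_x|Y_x,\qquad
  Y_eR_e^{-1}|I_e\rangle\doteq|I_e\rangle.
\label{local-shift}
\end{equation}

Consider a vertex, with its local numbering. Acting on
$|S_1,S_2,S_3\rangle$, the operator $R_x$ produces the sign
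$(-1)^{n_2s_1+n_3(s_1+s_2)}$. The sign in (\ref{vertex}) changes by
$(-1)^{n_1s_2+n_2s_1}$ up to a constant. Since $\sum_in_i=\sum_is_i=0$,
the product of these two signs is $(-1)^{\sum_in_{i+1}s_i}$.
Next, let $\theta(s,s',s'')=\sum_is_is'_is''_{i+1}$ for triples with zero sum.
For such triples $s'_is''_{i+1}-s''_is'_{i+1}$ is independent of $i$,
so $\theta$ is totally symmetric. The cubic part of the exponent in
(\ref{vertex}) is $\theta(s,s,s)/6$. Up to a constant, the exponent of $q$
thus increases by
\[
  \sum_in_{i+1}|\lambda^{(i)}|+\frac{\theta(s,s,n)+\theta(s,n,n)}{2}
  =\sum_in_{i+1}E_{n_i}(S_i).
\]
Finally $\gamma_x^{s_1+s_2+s_3}=1$. This proves the first relation.

For an edge $e=(h,h')$, put $n=n_h=-n_{h'}$. By (\ref{EK-shift}),
\begin{align*}
  R_e^{-1}|I_e\rangle
  &\doteq\sum_S(-1)^{ns}\omega_e(S+n)|S\rangle\otimes|S^*\rangle\\
  &\doteq\sum_S(-1)^{f_ens}q^{-f_enE_n(S)}Q_e^{ns}\,
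    \omega_e(S)|S\rangle\otimes|S^*\rangle.
\end{align*}
We have $E_{-n}(S^*)=E_n(S)$, and (\ref{f-def}) gives $n_{h^+}+n_{h'^+}=f_en$.
Together with (\ref{closure}), this shows that $Y_e$ multiplies
$|S\rangle\otimes|S^*\rangle$ by $(-1)^{f_ens}q^{f_enE_n(S)}Q_e^{-ns}$.
The second relation follows.

Since $R_{\rm leg}=\pm\prod_xR_x\prod_eR_e^{-1}$ and
$\prod_xY_x=Y_{\rm leg}\prod_eY_e$, the relations (\ref{local-shift}) yield
$\langle Z|R_{\rm leg}\doteq\langle Z|Y_{\rm leg}$ when all $\phi_k$'s vanish.
The operator $R_{\rm leg}$ shifts the diagrams and, up to a constant,
produces the sign $\prod_k(-1)^{(n_1+\cdots+n_k)s_k}$. For general $\phi_k$,
the framing factors contribute $\prod_kq^{-\phi_kn_kE_{n_k}(S_k)}$ by
(\ref{EK-shift}). As $n_{k^+}-\phi_kn_k=w(\nu_k)$, we obtain (\ref{Z-shift}).
\end{proof}

\section{Tau functions and Darboux transformations}

We regard the data $M=(S_3,\ldots,S_d)$ on the legs $3,\ldots,d$ as a subset
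of $\{3,\ldots,d\}\times(\ZZ+1/2)$. Let $m$ be its total charge, and define
\begin{equation}
  \tau_M(s,\bst,\bar\bst)=(-1)^{s(s+1)/2}\,
  \langle Z|\bigl(|s,\bst\rangle\otimes|{-s-m},\bar\bst\rangle
  \otimes|M\rangle\bigr).
\label{tau-def}
\end{equation}
By Lemma \ref{nonzero}, this series is invertible in $\KK[[\bst,\bar\bst]]$
for all $M$ and $s$. We often omit the arguments $\bst,\bar\bst$.
The symbol $\Res$ without a subscript means the coefficient of $z^{-1}$.

\begin{lemma}
If $M'\subset M$ and $|M\setminus M'|=l$, then
\begin{align}
  &\Res z^{s'-s}e^{\xi(\bst'-\bst,z)}
   \tau_{M'}(s',\bst'-[z^{-1}],\bar\bst')\,\tau_M(s,\bst+[z^{-1}],\bar\bst)
   \nonumber\\
  &=\Res z^{s'-s-l}e^{\xi(\bar\bst'-\bar\bst,1/z)}
   \tau_{M'}(s'+1,\bst',\bar\bst'-[z])\,\tau_M(s-1,\bst,\bar\bst+[z]).
\label{tau-bilinear}
\end{align}
\end{lemma}

\begin{proof}
Apply Proposition \ref{Z-bilinear} to
\begin{align*}
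  |\Psi\rangle&=|s-1,\bst\rangle\otimes|{-s-m},\bar\bst\rangle\otimes|M\rangle,\\
  |\Psi'\rangle&=|s'+1,\bst'\rangle\otimes|{-s'-m+l},\bar\bst'\rangle
   \otimes|M'\rangle.
\end{align*}
The legs $k\ge3$ do not contribute, because $M'\setminus M$ is empty.
By (\ref{bosonization}), the first leg gives the left side after
the substitution $z\to z^{-1}$, and the second leg gives the right side.
Their relative sign is $(-1)^{s+s'}$ from the grading times $(-1)^{s+s'+1}$
from the prefactor in (\ref{tau-def}).
\end{proof}

We identify difference operators with $\ZZ\times\ZZ$ matrices, so that
$\Lambda=(\delta_{i+1,j})$, and put $\Delta=(i\delta_{ij})$. A lower triangular
matrix $W_M$ and an upper triangular matrix $\bar W_M$ are defined by
\begin{equation}
\begin{aligned}
  \sum_j(W_M)_{ij}z^j
   &=z^i\,\tau_M(i,\bst-[z^{-1}],\bar\bst)/\tau_M(i),\\
  \sum_j(\bar W_M)_{ij}z^j
   &=z^i\,\tau_M(i+1,\bst,\bar\bst-[z])/\tau_M(i).
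\end{aligned}
\label{W-def}
\end{equation}
For $M'=M$, (\ref{tau-bilinear}) is the bilinear equation of the 2D Toda
hierarchy. By \cite{UT84}, it implies that $L_M=W_M\Lambda W_M^{-1}$ and
$\bar L_M=\bar W_M\Lambda\bar W_M^{-1}$ solve that hierarchy, and that
\begin{equation}
  \frac{\rd W_M}{\rd t_k}=(L_M^k)_{\ge0}W_M-W_M\Lambda^k,\qquad
  \frac{\rd W_M}{\rd\bar t_k}=(\bar L_M^{-k})_{<0}W_M.
\label{Sato}
\end{equation}
The subscripts $\ge0$ and $<0$ select the non-negative and the negative
powers of $\Lambda$. For $M'\ne M$, (\ref{tau-bilinear}) relates
two such solutions.

\begin{proposition}
If $M'\subset M$ and $|M\setminus M'|=l$, then
\begin{equation}
  G_{M',M}:=W_{M'}W_M^{-1}=\bar W_{M'}\Lambda^{-l}\bar W_M^{-1}.
\label{G-def}
\end{equation}
For a single point $y\in M$,
\begin{equation}
  G_{M\setminus y,M}
  =1+\frac{\tau_{M\setminus y}(s+1)\,\tau_M(s-1)}
          {\tau_{M\setminus y}(s)\,\tau_M(s)}\Lambda^{-1}.
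\label{G-one}
\end{equation}
In general $G_{M',M}$ is the product of the $l$ operators (\ref{G-one})
obtained by removing the points of $M\setminus M'$ one by one, in any order.
\end{proposition}

\begin{proof}
Define a lower unitriangular matrix $U$ and an upper triangular matrix
$\bar U$ by
\begin{align*}
  \sum_iz^{-i}U_{ij}&=z^{-j}\,\tau_M(j+1,\bst+[z^{-1}],\bar\bst)/\tau_M(j+1),\\
  \sum_iz^{-i}\bar U_{ij}&=z^{-j}\,\tau_M(j,\bst,\bar\bst+[z])/\tau_M(j+1).
\end{align*}
With $\bst'=\bst$, $\bar\bst'=\bar\bst$, $s'=i$ and $s=j+1$, equation
(\ref{tau-bilinear}) is the $(i,j)$ entry of
$W_{M'}U=\bar W_{M'}\Lambda^{-l}\bar U$. For $M'=M$ the left side is
lower unitriangular and the right side is upper triangular, so both equal
$1$. Hence $U=W_M^{-1}$ and $\bar U=\bar W_M^{-1}$, which proves
(\ref{G-def}). The two expressions in (\ref{G-def}) show that $G_{M',M}$
contains only $1,\Lambda^{-1},\ldots,\Lambda^{-l}$. For $l=1$ the coefficient
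of $\Lambda^{-1}$ is $(\bar W_{M'})_{ss}/(\bar W_M)_{s-1,s-1}$, which gives
(\ref{G-one}). The last assertion follows from $G_{M',M}=W_{M'}W_M^{-1}$.
\end{proof}

The coefficients of $1$ and $\Lambda^{-l}$ in $G_{M',M}$ vanish for no value
of $s$. Let this operator act on sequences with values in the fraction
field of $\KK[[\bst,\bar\bst]]$. Its kernel then has dimension $l$, and
an element of the kernel is determined by any $l$ consecutive values.

\begin{lemma}
\label{kernel}
The sequences $\varphi^M_y(s)=(-1)^s\tau_{M\setminus y}(s+1)/\tau_M(s)$,
$y\in M$, are linearly independent. Those with $y\in M\setminus M'$ form
a basis of $\ker G_{M',M}$.
\end{lemma}

\begin{proof}
Let $y,y'$ be distinct points of $M$, and put $M''=M\setminus\{y,y'\}$.
Apply Proposition \ref{Z-bilinear} to
\begin{align*}
  |\Psi\rangle&=|s,\bst\rangle\otimes|1-s-m,\bar\bst\rangle\otimes|M''\rangle,\\
  |\Psi'\rangle&=|s+1,\bst\rangle\otimes|{-s-m},\bar\bst\rangle\otimes|M\rangle.
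\end{align*}
The first leg gives the residue at a simple pole, and the second leg gives
zero. The points $y,y'$ contribute with opposite signs, because
$|M\rangle=\pm\psi_y\psi_{y'}|M''\rangle$. Therefore
\[
  \tau_{M\setminus y}(s+1)\tau_{M\setminus y'}(s)
  -\tau_{M\setminus y'}(s+1)\tau_{M\setminus y}(s)
  =\pm\tau_{M''}(s+1)\tau_M(s),
\]
with a sign independent of $s$. By (\ref{G-one}) this says that
$G_{M\setminus y',M}\varphi^M_y=\pm\varphi^{M\setminus y'}_y$.
Formula (\ref{G-one}) also gives $G_{M\setminus y,M}\varphi^M_y=0$ directly.
Iterating, we see that $G_{M',M}\varphi^M_y$ is zero if $y\notin M'$ and is
$\pm\varphi^{M'}_y\ne0$ if $y\in M'$. A suitable $G_{M',M}$ thus isolates any
given term of a finite linear relation among the $\varphi^M_y$'s.
This proves the independence, and the second assertion follows by
counting dimensions.
\end{proof}

\section{Factorization of Lax operators}

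In this section we assume (\ref{condition}) and choose the linear form
\begin{equation}
  w(v)=\det(v,a\nu_1)=-\det(v,b\nu_2).
\label{w-def}
\end{equation}
It is integral, and satisfies $n_1=a$, $n_2=-b$ and $w(\nu_1)=w(\nu_2)=0$.

\begin{remark}
\label{w-remark}
Conversely, any integral linear form with $w(v_1)>0$ and $w(v_2)\ne0$ arises
in this way. One takes $a=w(v_1)$, $b=-w(v_2)$ and $\phi_k=w(v_{k^+})/w(v_k)$
for $k=1,2$.
\end{remark}

Fix $M=(S_3,\ldots,S_d)$ with $S_k=(\beta_k,s_k)$, and write $L=L_M$,
$\bar L=\bar L_M$. Put
\[
  M+n=(S_3+n_3,\ldots,S_d+n_d),\qquad \hat M=M\cup(M+n).
\]

\begin{proposition}
\label{factorization}
The operators
\begin{equation}
  B=\Lambda^aG_{M+n,\hat M},\qquad C=G_{M,\hat M}
\label{BC-def}
\end{equation}
have the form (\ref{BC-form}) with the orders (\ref{orders}).
They satisfy (\ref{rational}) with
\begin{equation}
  D=(-1)^{a(\phi_1+1)+b(\phi_2+1)}\,\gamma_{x(1)}/\gamma_{x(2)}.
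\label{D-def}
\end{equation}
Moreover, both $F=B$ and $F=C$ obey the evolution equations
\begin{equation}
  \frac{\rd F}{\rd t_k}=(L^k)_{\ge0}F-F(L_{\hat M}^k)_{\ge0},\quad
  \frac{\rd F}{\rd\bar t_k}=(\bar L^{-k})_{<0}F-F(\bar L_{\hat M}^{-k})_{<0},
\label{BC-eq}
\end{equation}
where $CL_{\hat M}^a=B=DC\bar L_{\hat M}^b$.
\end{proposition}

\begin{proof}
The orders of $C$ and $B$ are $r=|(M+n)\setminus M|$ and
$r'=|M\setminus(M+n)|$. If $n_k\le0$, the points of $(S_k+n_k)\setminus S_k$
correspond to the hooks of length $|n_k|$ in $\beta_k$. If $n_k>0$, the same
is true of $S_k\setminus(S_k+n_k)$, and comparison of the charges shows that
$(S_k+n_k)\setminus S_k$ has $n_k$ more points. This gives the formula for
$r$. Also $r-r'=\sum_{k\ge3}n_k=b-a$.

Since $w(\nu_1)=w(\nu_2)=0$, the factor in (\ref{Z-shift}) does not depend on
the partitions on the legs $1,2$. Taking account of the sign in
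(\ref{tau-def}), we get
\begin{equation}
  \tau_{M+n}(s+a,\bst,\bar\bst)=c_M\,D^s\,\tau_M(s,\bst,\bar\bst),\qquad
  D=(-1)^a\delta_1/\delta_2,
\label{tau-shift}
\end{equation}
for some $c_M\in\KK^\times$. This $D$ equals (\ref{D-def}), because
$n_{1^+}=a\phi_1$ and $n_{2^+}=-b\phi_2$. By (\ref{W-def}) and
(\ref{tau-shift}),
\[
  \Lambda^aW_{M+n}=W_M\Lambda^a,\qquad
  \Lambda^a\bar W_{M+n}=D\bar W_M\Lambda^a.
\]
Combining this with (\ref{G-def}) and $a-r'=b-r$, we obtain
\begin{align*}
  B&=W_M\Lambda^aW_{\hat M}^{-1}=D\bar W_M\Lambda^{b-r}\bar W_{\hat M}^{-1},\\
  C&=W_MW_{\hat M}^{-1}=\bar W_M\Lambda^{-r}\bar W_{\hat M}^{-1}.
\end{align*}
These formulas give (\ref{rational}) and the relations for
$L_{\hat M},\bar L_{\hat M}$. Differentiating them by means of (\ref{Sato})
gives (\ref{BC-eq}).
\end{proof}

A solution of one rational reduction also solves reductions of higher
order, since $B$ and $C$ may be multiplied on the right by a common factor.
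The next result shows that (\ref{BC-def}) contains no such factor.

\begin{proposition}
\label{minimal}
Suppose that $L^a\tilde C=\tilde B$, where $\tilde B,\tilde C$ have the form
(\ref{BC-form}) with orders $\tilde r',\tilde r$. Then $\tilde r\ge r$ and
$\tilde r'\ge r'$. If either inequality is an equality, then $\tilde B=B$ and
$\tilde C=C$.
\end{proposition}

\begin{proof}
Let $C^{-1}$ be the lower triangular inverse of $C$, and put
$U=C^{-1}\tilde C$. This matrix is lower unitriangular, and it satisfies
$CU=\tilde C$ and $BU=\tilde B$. Hence, for any column $u$ of $U$, both $Cu$
and $Bu$ have finite support. For large $s$, the sequence $u(s)$ therefore
agrees with an element $u_C\in\ker C$ and with an element $u_B\in\ker B$.
Both kernels lie in $\ker G_{M\cap(M+n),\hat M}$, and an element of the latter
that vanishes for large $s$ is zero. Thus $u_B=u_C$. The sets
$\hat M\setminus M$ and $\hat M\setminus(M+n)$ are disjoint, so
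$\ker B\cap\ker C=0$ by Lemma \ref{kernel}. It follows that $u$ has
finite support.

Let the last non-zero entry of the $j$-th column of $U$ lie in the row
$j+i_j$, where $i_j\ge0$. The last non-zero entries of the $j$-th columns of
$\tilde C$ and $\Lambda^{-a}\tilde B$ then lie in the rows $j+i_j+r$ and
$j+i_j+r'$. Hence $\tilde r\ge r+i_j$ and $\tilde r'\ge r'+i_j$ for all $j$.
If $\tilde r=r$ or $\tilde r'=r'$, all $i_j$'s vanish and $U=1$.
\end{proof}

\section{Necessity of framing condition}

We now let $\phi_1,\phi_2$ be arbitrary real numbers. All matrices in this
section are evaluated at $\bst=\bar\bst=\bszero$, so their entries lie
in $\KK$.

Consider pairs $(P,\bar P)$ of matrices such that $P$ has finitely many
non-zero diagonals above the main one and $\bar P$ has finitely many below
it. They form an algebra under componentwise operations. Let $\calA$ be
the set of pairs for which $P-\bar P$ has finite rank.

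\begin{lemma}
\label{algebra}
$\calA$ is a subalgebra. If $(P-\bar P)C=0$ for an operator $C$ of the form
(\ref{BC-form}), then $(P,\bar P)\in\calA$. For any $M,M'$, with total charges
$m,m'$,
\begin{equation}
  \bigl(W_{M'}W_M^{-1},\ \bar W_{M'}\Lambda^{m'-m}\bar W_M^{-1}\bigr)\in\calA.
\label{transition}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_+$ and $\Pi_-$ be the diagonal projections onto the indices $\ge0$
and $<0$. Then
\begin{align*}
  P_1P_2-\bar P_1\bar P_2
  &=(P_1\Pi_++\bar P_1\Pi_-)(P_2-\bar P_2)\\
  &\quad+(P_1-\bar P_1)(\Pi_-P_2+\Pi_+\bar P_2).
\end{align*}
The rows of $P_1\Pi_++\bar P_1\Pi_-$ and the columns of
$\Pi_-P_2+\Pi_+\bar P_2$ have finite support. Both products are therefore
defined, and they have finite rank if $(P_i,\bar P_i)\in\calA$.

If $(P-\bar P)C=0$, each entry of a row of $P-\bar P$ is given by a fixed
linear combination of the next $r$ entries. The restrictions of the rows to
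any half-line $j\le j_0$ thus span a space of dimension at most $r$.
Hence the rank is at most $r$.

For $M'\subset M$, the pair (\ref{transition}) is $(G_{M',M},G_{M',M})$.
It lies in $\calA$, and so does its inverse, by the second assertion.
The general case follows by passing through $M\cup M'$.
\end{proof}

Suppose that $L_M,\bar L_M$ are rational of type $(a,b)$. By the lemma,
\begin{equation}
  \Theta=(L_M^a,\,D\bar L_M^b)\in\calA.
\label{Theta}
\end{equation}
The constant $D$ is unique, since $\bar L_M^b$ has infinite rank.
Conjugation by (\ref{transition}) shows that (\ref{Theta}) then holds for
every $M$. From now on we take $M$ to consist of the vacua $(\emptyset,0)$,
and drop it from $W_M,\bar W_M,L_M,\bar L_M$.

\begin{lemma}
\label{parallel}
(\ref{Theta}) implies that $a\nu_1+b\nu_2=0$.
\end{lemma}

\begin{proof}
Let $w$ be any integral linear form, and put $n_k=w(v_k)$, $\alpha_k=w(\nu_k)$.
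Proposition \ref{symmetry} gives
\[
  \tau_{M+n}(s+n_1,\bst,\bar\bst)
  =c_0c_1^sq^{(\alpha_1+\alpha_2)s^2/2}\,
  \tau_M\bigl(s,(q^{k\alpha_1}t_k)_k,(q^{k\alpha_2}\bar t_k)_k\bigr)
\]
with $c_0,c_1\in\KK^\times$. At zero times, (\ref{W-def}) turns this into
\[
  \Lambda^{n_1}W_{M+n}=q^{\alpha_1\Delta}Wq^{-\alpha_1\Delta}\Lambda^{n_1},\qquad
  \Lambda^{n_1}\bar W_{M+n}
  =c_2\,q^{\alpha_1\Delta}\bar Wq^{\alpha_2\Delta}\Lambda^{n_1}
\]
with $c_2\in\KK^\times$. Take $M'=M+n$ in (\ref{transition}), so that
$m'-m=-n_1-n_2$, and multiply both components on the left by
$q^{-\alpha_1\Delta}\Lambda^{n_1}$. The result is
\[
  \Xi=\bigl(Wq^{-\alpha_1\Delta}\Lambda^{n_1}W^{-1},\
  c_2\bar Wq^{\alpha_2\Delta}\Lambda^{-n_2}\bar W^{-1}\bigr)\in\calA.
\]
Since $\Lambda q^{\alpha\Delta}=q^\alpha q^{\alpha\Delta}\Lambda$, the algebra
$\calA$ contains
\[
  \Theta\Xi-q^{b\alpha_2}\Xi\Theta
  =(q^{-a\alpha_1}-q^{b\alpha_2})
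  \bigl(Wq^{-\alpha_1\Delta}\Lambda^{n_1+a}W^{-1},\ 0\bigr).
\]
The uppermost diagonal of $Wq^{-\alpha_1\Delta}\Lambda^{n_1+a}W^{-1}$ has no zero
entry, so this matrix has infinite rank. The scalar factor must therefore
vanish. Thus $w(a\nu_1+b\nu_2)=0$ for every $w$.
\end{proof}

\begin{lemma}
\label{integral}
(\ref{Theta}) implies that $a\phi_1\in\ZZ$, hence that $a\nu_1\in\ZZ^2$.
\end{lemma}

\begin{proof}
Let $Z_\lambda$ be the total amplitude with $(\lambda,0)$ on the first leg and
vacua on all other legs. For $l,m\ge0$ put
$A_{lm}=(-1)^mZ_{(l+1,1^m)}/Z_\emptyset$. Write $|s\rangle=|(\emptyset,s)\rangle$,
and apply Proposition \ref{Z-bilinear} to
\[
  |\Psi\rangle=\psi^*_{-m-1/2}|0\rangle\otimes|0\rangle\otimes|M\rangle,\qquad
  |\Psi'\rangle=|i+1\rangle\otimes|{-i}\rangle\otimes|M\rangle
\]
with $i\ge0$. Only the first leg contributes. By (\ref{bosonization}) and
(\ref{W-def}), $\langle Z|\psi^*_{1,j+1/2}|\Psi'\rangle$ equals $W_{ij}$ times
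a non-zero factor independent of $j$. Hence
$W_{i,-m-1}=-\sum_{l\ge0}W_{il}A_{lm}$. Split the indices into negative and
non-negative ones, and place $A_{lm}$ in the position $(l,-m-1)$. Then
\[
  W=\begin{pmatrix}W_{--}&0\\0&W_{++}\end{pmatrix}
    \begin{pmatrix}1&0\\-A&1\end{pmatrix},
\]
and the lower left block of $L^a=W\Lambda^aW^{-1}$ is
\[
  W_{++}\bigl((\Lambda^a)_{++}A-A(\Lambda^a)_{--}-A(\Lambda^a)_{-+}A\bigr)W_{--}^{-1}.
\]
This block has finite rank by (\ref{Theta}), because the same block of
$\bar L^b$ has finitely many non-zero entries. The block $(\Lambda^a)_{-+}$
has rank $a$. We conclude that the matrix $(A_{l+a,m}-A_{l,m+a})_{l,m\ge0}$
has finite rank.

Since $Z_\emptyset=1+O(T)$, we may set $T=0$, and the rank remains finite
because vanishing minors still vanish. At $T=0$ all internal edges carry
the vacuum, and $Z_\lambda=q^{-\phi_1\kappa(\lambda)/2}\sch_\lambda(q^{-\rho})$.
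By (\ref{hook}),
\[
  A_{lm}|_{T=0}=\frac{x_ly_m}{1-q^{l+m+1}},\qquad
  x_l=\frac{q^{-\phi_1l(l+1)/2+l/2}}{(1-q)\cdots(1-q^l)},
\]
with non-zero numbers $y_m$. Finitely many columns are linearly dependent,
so there is a non-trivial finite relation
\[
  \sum_mc_m\,\frac{x_{l+a}/x_l-y_{m+a}/y_m}{1-q^{l+m+a+1}}=0
  \quad\text{for all } l\ge0.
\]
The rational function $\sum_mc_m/(1-q^{m+a+1}z)$ is not identically zero.
Hence, for large $l$, the ratio $x_{l+a}/x_l$ is a rational function of $q^l$.
It is thus asymptotic to a constant times an integral power of $q^l$.
On the other hand, it is asymptotic to a non-zero constant times
$q^{-a\phi_1l}$. Therefore $a\phi_1\in\ZZ$.
\end{proof}

\section{Conclusion}

Propositions \ref{factorization} and \ref{minimal} construct the reduction
and show that its orders are minimal. Lemmas \ref{parallel} and
\ref{integral} exclude all other framings. Together they give
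the following classification.

\begin{theorem}
\label{main}
Let $X$ be the toric Calabi-Yau threefold of any regular unimodular
triangulation of a convex lattice polygon. Choose any two legs $1,2$ with
any real framings, and any partitions $\beta_k$ and charges $s_k$ on
the other legs. Let $L,\bar L$ be the Lax operators of the tau function
(\ref{tau-def}), and let $a>0$ and $b\ne0$ be integers.
\begin{itemize}
\item[(i)] $L,\bar L$ are rational of type $(a,b)$ if and only if
$a\nu_1=-b\nu_2\in\ZZ^2$.
\item[(ii)] In that case the constant $D$ is (\ref{D-def}), and the smallest
possible orders of $C$ and $B$ are the numbers $r$ and $r'$ of (\ref{orders}).
\item[(iii)] The operators $B,C$ of these orders are unique, and are given by
(\ref{BC-def}). At all times, $\Lambda^{-a}B$ and $C$ are products of $r'$ and
$r$ first order operators of the form (\ref{G-one}). Both $B$ and $C$
satisfy the evolution equations (\ref{BC-eq}).
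\end{itemize}
\end{theorem}

Three comments illustrate the content and the scope of this theorem.

\paragraph{1.}
Suppose that $b>0$ and that all $\beta_k$'s are empty. Then (\ref{orders})
becomes
\[
  r+a=r'+b=\frac12\sum_{k=1}^d|n_k|.
\]
The $v_k$'s are normal to the primitive boundary segments of the toric
polygon, so the right side is the width of the polygon as measured by
the scalar product with $a\nu_1$. In particular, the orders do not depend on
the triangulation. The $N$-th generalized conifold has an $N\times1$
rectangle as its polygon, and the framing of \cite{Takasaki14} gives
the width $N+1$. This accounts for the order $N$ found there
(see Appendix B).

\paragraph{2.}
By Remark \ref{w-remark}, examples are obtained by choosing a linear form
$w(x,y)$. For the diagrams of Fig.~\ref{webs}, the directions of the legs
are $(-1,-1)$, $(2,-1)$, $(-1,2)$ and $(-1,-1)$, $(1,-1)$, $(1,1)$, $(-1,1)$.
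With empty $\beta_k$'s we find the following reductions.
\begin{center}
\begin{tabular}{lcccl}
\hline
$X$ & $w$ & $(a,b)$ & $(r,r')$ & hierarchy\\
\hline
local $\PP^2$ & $-y$ & $(1,-1)$ & $(0,2)$ & Toda chain\\
local $\PP^2$ & $-2x-y$ & $(3,3)$ & $(0,0)$ & 3-periodic 2D Toda\\
local $\PP^1\times\PP^1$ & $-x$ & $(1,1)$ & $(1,1)$ & Ablowitz-Ladik\\
\hline
\end{tabular}
\end{center}
In the first case $L=D\bar L^{-1}=\Lambda+B_1+B_2\Lambda^{-1}$. In the second
case $n_3=0$, so that $L^3=D\bar L^3=\Lambda^3$ holds for every $\beta_3$.

\paragraph{3.}
For a diagram with loops, the theorem is a statement about the flux sum
as a formal series. The ordinary amplitudes are Fourier coefficients of
this sum, and we make no claim about convergence. Nor do we address
the conjecture of \cite{BCRR} on descendant Gromov-Witten potentials,
whose time variables are of a different nature. Flux sums of closed string
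amplitudes have also been proposed as solutions of deautonomized cluster
integrable systems \cite{BGM}. Propositions \ref{Z-bilinear} and
\ref{symmetry} hold on all legs at once, and may be useful in that problem.

\appendix

\section{Bilinear identity for a single vertex}

We prove Lemma \ref{vertex-lemma} by showing that the terms of
(\ref{bilinear}) are the residues of one rational differential.
It suffices to treat $\langle\tilde V|=\langle V_x|q^{K(S_3)/2}$.
For $S=(\beta,m)$, put
\[
  \sigma(S)=(-1)^mq^{-E(S)},\qquad
  \varrho(S)=q^{-m|\beta|-m^3/3}\sch_\beta(q^{-\rho}).
\]
If $l+m+n=0$, then $l^2m+m^2n+n^2l+n^3=-3lm^2-2m^3$. Hence (\ref{vertex})
can be rewritten as
\[
  \langle\tilde V|(\lambda,l),S,(\mu,n)\rangle
  =\sigma(S)^l\varrho(S)\sum_\eta
  \sch_{\lambda/\eta}\bigl((q^j)_{j\notin S}\bigr)\,
  \sch_{\tp{\mu}/\eta}\bigl((q^{-j})_{j\in S}\bigr),
\]
where $j$ runs over half-integers. Put $\hat u_k=(-1)^{k-1}u_k$.
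The Cauchy identities \cite{Macdonald} give
\begin{equation}
\begin{gathered}
  \langle\tilde V|\bigl(|l,\bst\rangle\otimes|S\rangle\otimes|n,\bsu\rangle\bigr)
  =\sigma(S)^l\varrho(S)\,\Omega(S,\bst,\bsu),\\
  \log\Omega(S,\bst,\bsu)=\sum_{j\notin S}\xi(\bst,q^j)
  +\sum_{j\in S}\xi(\hat\bsu,q^{-j})+\sum_{k\ge1}kt_k\hat u_k.
\end{gathered}
\label{V-generating}
\end{equation}

\begin{lemma}
For $p\in S$, put $\pi_p(S)=\prod_{j\notin S}(1-q^{j-p})$. There is
a non-zero number $g_p$, depending only on $p$, such that
\begin{equation}
  \varrho(S\setminus p)/\varrho(S)=g_p\,(-1)^{N_p(S)}\pi_p(S)/\sigma(S).
\label{remove}
\end{equation}
\end{lemma}

\begin{proof}
We ignore non-zero factors that depend only on $p$. By (\ref{hook}),
$\varrho(S)$ is $q^{-K(S)/4-mE(S)/2}$ divided by the product over the hooks.
Removing $p$ multiplies this power of $q$ by $q^{(E(S)+mp)/2}$.
It destroys the hooks $(p,j)$ and creates the hooks $(j,p)$, which gives
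the further factor
\[
  \frac{\prod_{j<p,\,j\notin S}[p-j]_q}{\prod_{j>p,\,j\in S}[j-p]_q}
  =(-1)^{N'}q^{J/2}\,\frac{\pi_p(S)}{\prod_{i\ge1}(1-q^i)}.
\]
Here $N'=N_p(S)-m+p+1/2$ is the number of holes below $p$, and
\begin{align*}
  J&=\sum_{j>p,\,j\in S}(j-p)+\sum_{j<p,\,j\notin S}(p-j)\\
   &=E_1(S-p-1/2)=E(S)-mp+p^2/2-1/8.
\end{align*}
The product of the two factors is $(-1)^{N_p(S)+m}q^{E(S)}\pi_p(S)$.
\end{proof}

Now take $|\Psi\rangle=|l,\bst\rangle\otimes|S\rangle\otimes|n,\bsu\rangle$ and
$|\Psi'\rangle=|l',\bst'\rangle\otimes|S'\rangle\otimes|n',\bsu'\rangle$ in
(\ref{bilinear}). These generating series contain all basis vectors.
All terms vanish unless $l+m+n=-1$ and $l'+m'+n'=1$, so we assume these
relations. Define
\begin{gather*}
  \calN=\sigma(S)^{l+1}\sigma(S')^{l'-1}\varrho(S)\varrho(S')\,
  \Omega(S,\bst,\bsu)\,\Omega(S',\bst',\bsu'),\\
  \Phi(z)=z^{l-l'}e^{\xi(\bst'-\bst,1/z)+\xi(\hat\bsu-\hat\bsu',z)}\,
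  \frac{\prod_{j\in S\setminus S'}(1-q^jz)}{\prod_{j\in S'\setminus S}(1-q^jz)}.
\end{gather*}
The coefficient of each monomial in the time variables in $\Phi(z)$ is
a rational function of $z$. Its poles lie among $0$, $\infty$ and the points
$q^{-p}$ with $p\in S'\setminus S$.

By (\ref{bosonization}) and (\ref{V-generating}), the first tensor factor
contributes $\calN\Res_{z=0}\Phi\,dz$.

The third tensor factor contributes
\[
  (-1)^{n+n'}\calN\,\frac{\sigma(S')}{\sigma(S)}
  \Res_{y=0}y^{n-n'}e^{\xi(\bsu'-\bsu,1/y)+\xi(\bst'-\bst,-y)}
  \frac{\prod_{j\in S\setminus S'}(1+q^{-j}y)}
       {\prod_{j\in S'\setminus S}(1+q^{-j}y)}\,dy.
\]
Substitute $z=-1/y$, so that $1+q^{-j}y=q^{-j}y(1-q^jz)$ and $dz=y^{-2}dy$.
Since $m+n-m'-n'=l'-l-2$, the differential becomes
$(-1)^{l+l'}q^{E(S')-E(S)}\Phi(z)\,dz$. The signs and the powers of $q$
cancel, and the contribution is $\calN\Res_{z=\infty}\Phi\,dz$.

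In the second tensor factor, each $p\in S'\setminus S$ contributes
\begin{multline*}
  (-1)^{l+l'+N_p(S)+N_p(S')}\sigma(S\cup p)^l\sigma(S'\setminus p)^{l'}
  \varrho(S\cup p)\varrho(S'\setminus p)\\
  \times\Omega(S\cup p,\bst,\bsu)\,\Omega(S'\setminus p,\bst',\bsu').
\end{multline*}
We have $\sigma(S\cup p)=-q^{-p}\sigma(S)$ and
$\sigma(S'\setminus p)=-q^p\sigma(S')$. When (\ref{remove}) is applied to
$S\cup p$ and to $S'$, the number $g_p$ drops out, and the contribution
becomes
\[
  -\calN q^{-p(l-l'+1)}e^{\xi(\bst'-\bst,q^p)+\xi(\hat\bsu-\hat\bsu',q^{-p})}
  \frac{\pi_p(S')}{\pi_p(S\cup p)}
  =\calN\Res_{z=q^{-p}}\Phi\,dz.
\]
The sum of all residues of $\Phi\,dz$ is zero. This proves
Lemma \ref{vertex-lemma}.

\section{Specialization to generalized conifolds}

The web diagram of the $N$-th generalized conifold is a chain of $2N$
vertices. We number the half-edges so that their directions are
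$(-1,0),(0,-1),(1,1)$ at the odd vertices and $(1,0),(0,1),(-1,-1)$ at
the even ones. The diagonal edges carry $Q_1,Q_3,\ldots,Q_{2N-1}$ and
the horizontal edges carry $Q_2,Q_4,\ldots,Q_{2N-2}$. All $f_e$'s vanish.
Let $1$ and $2$ be the left and right horizontal legs, with
$\phi_1=\phi_2=-1$. Then $\nu_1=-\nu_2=(-1,-1)$, so (\ref{condition}) holds
with $a=b=1$ and $w(x,y)=y-x$. There are $N$ vertical legs with $n_k=1$ and
$N$ with $n_k=-1$. Theorem \ref{main} gives
\[
  r=r'=N+\sum_{k\ge3}H_1(\beta_k),\qquad D=Q_2Q_4\cdots Q_{2N-2},
\]
where $H_1(\beta)$ is the number of removable boxes of $\beta$.

Let us compare this with \cite{Takasaki14}, where the vertical legs carry
the vacuum. The tau function there is
$\langle s|e^{\sum t_kJ_k}\,g\,e^{-\sum\bar t_kJ_{-k}}|s\rangle$, where
the $J_k$'s are the current modes and
\[
  g=q^{W_0/2}\,\Gamma Q_1^{L_0}\Gamma'Q_2^{L_0}\cdots
    \Gamma Q_{2N-1}^{L_0}\Gamma'\,q^{-W_0/2}.
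\]
The diagonal operators $L_0$ and $W_0$ have the eigenvalues $E_1(S)$ and
$K(S)+E_1(S)-s/3$. The operator $\Gamma$ has the matrix elements
$\Gamma_{\lambda\mu}=\sum_\eta\sch_{\lambda/\eta}(q^{-\rho})\sch_{\mu/\eta}(q^{-\rho})$
in each charge sector, and
$\Gamma'_{\lambda\mu}=\Gamma_{\tp{\lambda}\tp{\mu}}$.

When the second diagram in (\ref{vertex}) is the vacuum, the vertex equals
$q^{-K(S_3)/2}\Gamma_{\lambda^{(1)}\tp{\lambda^{(3)}}}$. The two factors
$q^{-K/2}$ on a diagonal edge cancel, since $K(S^*)=-K(S)$. All charges are
$0$ or $\pm s$. Up to a factor of the form $c^s$, the signs from the grading
are therefore trivial and each internal edge contributes $(-Q_e)^{L_0}$.
Using $\sch_\mu[\bar\bst]=(-1)^{|\mu|}\sch_{\tp{\mu}}[-\bar\bst]$, we find that
\[
  \tau_M(s)=c^s\,\langle s|e^{\sum t_kJ_k}\,q^{-L_0/2}\,
  g|_{Q_n\to-Q_n}\,(-q^{1/2})^{L_0}\,e^{-\sum\bar t_kJ_{-k}}|s\rangle
\]
for a constant $c$. The factor $c^s$ does not affect the Lax operators.
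The two operators beside $g$ rescale the times and, up to a common diagonal
conjugation, multiply $L$ by $q^{-1/2}$ and $\bar L$ by $-q^{-1/2}$. They thus
change the sign of $D$. For $g$ itself we obtain the order $N$ and
the constant
\[
  -D|_{Q_n\to-Q_n}=(-1)^NQ_2Q_4\cdots Q_{2N-2}.
\]
These are the order and the constant in the theorem of \cite{Takasaki14}.
The operator called $B$ there corresponds to our $B\Lambda^{N-1}$, and
the modified Lax equations of that paper become (\ref{BC-eq}).

\begin{thebibliography}{99}

\bibitem{Brini10}
A.~Brini,
The local Gromov-Witten theory of $\mathbb{CP}^1$ and integrable hierarchies,
Comm. Math. Phys. {\bf 313} (2012), 571--605, arXiv:1002.0582.

\bibitem{UT84}
K.~Ueno and K.~Takasaki,
Toda lattice hierarchy,
Adv. Stud. Pure Math. {\bf 4} (1984), 1--95.

\bibitem{BCR11}
A.~Brini, G.~Carlet and P.~Rossi,
Integrable hierarchies and the mirror model of local $\mathbb{CP}^1$,
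Physica {\bf D241} (2012), 2156--2167, arXiv:1105.4508.

\bibitem{Takasaki13}
K.~Takasaki,
Modified melting crystal model and Ablowitz-Ladik hierarchy,
J. Phys. A {\bf 46} (2013), 245202, arXiv:1302.6129.

\bibitem{Takasaki14}
K.~Takasaki,
Generalized Ablowitz-Ladik hierarchy in topological string theory,
J. Phys. A {\bf 47} (2014), 165201, arXiv:1312.7184.

\bibitem{BCRR}
A.~Brini, G.~Carlet, S.~Romano and P.~Rossi,
Rational reductions of the 2D-Toda hierarchy and mirror symmetry,
J. Eur. Math. Soc. {\bf 19} (2017), 835--880, arXiv:1401.5725.

\bibitem{Takasaki19}
K.~Takasaki,
Cubic Hodge integrals and integrable hierarchies of Volterra type,
arXiv:1909.13095.

\bibitem{Takasaki20}
K.~Takasaki,
Integrable structures of specialized hypergeometric tau functions,
arXiv:2002.00660.

\bibitem{TN15}
K.~Takasaki and T.~Nakatsu,
Open string amplitudes of closed topological vertex,
arXiv:1507.07053.

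\bibitem{ADKMV}
M.~Aganagic, R.~Dijkgraaf, A.~Klemm, M.~Mari\~no and C.~Vafa,
Topological strings and integrable hierarchies,
Comm. Math. Phys. {\bf 261} (2006), 451--516, arXiv:hep-th/0312085.

\bibitem{DZ12}
F.~Deng and J.~Zhou,
Fermionic gluing principle of the topological vertex,
arXiv:1204.5067.

\bibitem{WYZ24}
Z.~Wang, C.~Yang and J.~Zhou,
On a proof of the ADKMV conjecture -- 3-KP integrability of
the topological vertex, arXiv:2401.12726.

\bibitem{WYZ25}
Z.~Wang, C.~Yang and J.~Zhou,
Total partition function with fermionic number fluxes of local toric
Calabi-Yau threefold and KP integrability, arXiv:2511.10082.

\bibitem{NT07}
T.~Nakatsu and K.~Takasaki,
Melting crystal, quantum torus and Toda hierarchy,
Comm. Math. Phys. {\bf 285} (2009), 445--468, arXiv:0710.5339.

\bibitem{AFS}
H.~Awata, B.~Feigin and J.~Shiraishi,
Quantum algebraic approach to refined topological vertex,
JHEP {\bf 1203} (2012), 041, arXiv:1112.6074.

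\bibitem{HvdL}
G.~F.~Helminck and J.~W.~van de Leur,
An analytic description of the vector constrained KP hierarchy,
arXiv:solv-int/9706004.

\bibitem{Macdonald}
I.~G.~Macdonald,
{\it Symmetric functions and Hall polynomials\/},
Oxford University Press, 1995.

\bibitem{MJD}
T.~Miwa, M.~Jimbo and E.~Date,
{\it Solitons: Differential equations, symmetries and
infinite dimensional algebras\/}, Cambridge University Press, 2000.

\bibitem{AKMV}
M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa,
The topological vertex,
Comm. Math. Phys. {\bf 254} (2005), 425--478, arXiv:hep-th/0305132.

\bibitem{BGM}
M.~Bershtein, P.~Gavrylenko and A.~Marshakov,
Cluster integrable systems, $q$-Painlev\'e equations and their quantization,
JHEP {\bf 1802} (2018), 077, arXiv:1711.02063.

\end{thebibliography}
\end{document}
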